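\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\T{\mathbb{T}}
\def\sI{\mathsf{I}}
\def\sC{\mathsf{C}}
\def\dH{d_{\mathrm H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Shotgun assembly thresholds for lattice labelings\\ from noisy observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Independent labels are placed on a lattice of side length $n$ in dimension $d\geq 2$. Every box of side length $r$ is read $m$ times through a noisy memoryless channel, and the reads are shuffled. For every label distribution and every channel with distinct rows, we prove an all-or-nothing transition at $r^d=d\log n/\sI$ when $m=n^{o(1)}$, where $\sI$ is the mutual information between a label and its reading. Above this value almost all labels can be recovered, and below it nothing beats a blind guess. For uniform labels and symmetric channels we also determine the threshold for exact recovery. If the channel has full rank, we determine it for every polynomial number of repetitions as well, by an explicit formula that interpolates between the Shannon capacity and the noiseless threshold of Ding and Liu. All thresholds are attained in polynomial time. This answers the question about noisy observations raised by Ding and Liu.
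\end{abstract}

\section{Introduction}

In a shotgun assembly problem one receives the small pieces of a large labeled object, without their locations, and has to put the object together. The motivating example is DNA sequencing \cite{DFS94,MBT13}, and Mossel and Ross \cite{MR19} formulated the question for general labeled graphs. Suppose that i.i.d.\ uniform labels from $q$ symbols are placed on a $d$-dimensional box of side length $n$, where $d\geq2$, and that the pieces are all sub-boxes of side length $r$. Ding and Liu \cite{DL23} proved that assembly becomes possible at $r^d=d\log n/\log q$. The transition was then narrowed to two consecutive values of $r$ in \cite{NY25,DPZ23}. For non-uniform labels of entropy $H$, Gaudio, Guan and Jin \cite{GGJ26} proved non-identifiability below $r^d=d\log n/H$.

In all these lattice results the pieces are free of errors, and the recovery procedures rely on exact agreement between overlapping pieces. Measured data are not of this kind, and Ding and Liu asked what happens when the observations are noisy. In this paper we find the sharp thresholds for the noisy problem, at any level of noise, and the exact trade-off between the size of the pieces and the number of times they are read.

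Fix $d\geq 2$. Let $\T=(\mathbb Z/n\mathbb Z)^d$, $N=n^d$, $\Lambda_r=\{0,\dots,r-1\}^d$ and $k=r^d$. We work on the torus so that all vertices are read equally often; the box is treated in Section~\ref{sec:box}. The labels $(\sigma_v)_{v\in\T}$ are i.i.d.\ with a law $\mu$ of full support on $\Sigma=\{1,\dots,q\}$, where $q\geq2$. A \emph{word} is an element of $\Sigma^{\Lambda_r}$, and the \emph{window} at position $v\in\T$ is the word $X_v=(\sigma_{v+z})_{z\in\Lambda_r}$. A \emph{channel} is a family $W=(W_a)_{a\in\Sigma}$ of pairwise distinct probability vectors on a finite set $\Gamma$. A \emph{read} at position $v$ is obtained by replacing each letter $a$ of $X_v$ by an independent sample from $W_a$. We take $m\geq1$ conditionally independent reads at each position, and observe only the multiset of all $mN$ reads. The parameters $d,\mu,W$ are fixed and known. The observations of \cite{MR19,DL23} correspond to $m=1$ and the identity channel.

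The \emph{overlap} of an estimate $\hat\sigma$ is $\max_{t\in\T}N^{-1}|\{v:\hat\sigma_v=\sigma_{v+t}\}|$. We say that $\sigma$ is \emph{identifiable} if some estimator has overlap $1$ with probability tending to $1$ (w.h.p.), and \emph{almost identifiable} if some estimator has overlap tending to $1$ in probability. We say that $\sigma$ is \emph{hidden} if its mutual information with the observations is $o(N)$. In that case every estimator has overlap at most $\max_a\mu(a)+o(1)$ w.h.p., which is what a constant guess achieves (see Section~\ref{sec:consequences}).

Let $Q=\sum_a\mu(a)W_a$, which we may assume to have full support, and set
\[
\varphi(a,y)=\frac{W_a(y)}{Q(y)},\qquad \sI=\sum_{a,y}\mu(a)W_a(y)\log\varphi(a,y)>0\,.
\]

\begin{thm}\label{thm-general}
Let $\mu$ and $W$ be arbitrary, let $m=N^{o(1)}$, and fix $\epsilon\in(0,1)$. If $r^d\geq\frac{(1+\epsilon)d\log n}{\sI}$, then $\sigma$ is almost identifiable by a randomized polynomial-time algorithm. If $r^d\leq\frac{(1-\epsilon)d\log n}{\sI}$, then $\sigma$ is hidden.
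\end{thm}

We call the model \emph{symmetric} if $\mu$ is uniform and the pairs of permutations of $\Sigma$ and $\Gamma$ that preserve the matrix $W$ act transitively on $\Sigma$. Random substitutions, random erasures and additive noise on a finite group are examples. With $D$ denoting relative entropy, let
\[
\sC=\min_{a\neq b}\ \min_{P}\ \max\{D(P\|W_a),D(P\|W_b)\}\in(0,\infty]
\]
be the smallest Chernoff information between two rows of $W$. When $W$ has rank $q$, let $1=\theta_1\geq\dots\geq\theta_q>0$ be the singular values of the matrix $\big(\sqrt{\mu(a)/Q(y)}\,W_a(y)\big)_{a,y}$, and define
\begin{equation}\label{eq-Psi}
\Psi(\lambda)=\begin{cases}\log\sum_{a,y}\mu(a)W_a(y)\varphi(a,y)^\lambda,&0\leq\lambda\leq1,\\[3pt]
\lambda\log\sum_{i=1}^q\theta_i^{2/\lambda},&\lambda\geq1,\end{cases}
\qquad\quad \sI_\beta=\inf_{\lambda>\beta}\frac{\Psi(\lambda)}{\lambda-\beta}\,.
\end{equation}
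The two expressions for $\Psi$ agree at $\lambda=1$, and the first makes sense for every $\mu$ and $W$.

\begin{thm}\label{thm-exact}
Suppose that the model is symmetric, and fix $\epsilon\in(0,1)$.

(i) Let $m=N^{o(1)}$. If $r^d\geq\frac{(1+\epsilon)d\log n}{\min\{\sI,\,m\sC\}}$, then $\sigma$ is identifiable. If $r^d\leq\frac{(1-\epsilon)d\log n}{\min\{\sI,\,m\sC\}}$, then every estimator has overlap less than $1$ w.h.p.

(ii) Let $m=N^{\beta+o(1)}$ with $\beta>0$, and let $W$ have rank $q$. If $r^d\geq\frac{(1+\epsilon)d\log n}{\sI_\beta}$, then $\sigma$ is identifiable. If $r^d\leq\frac{(1-\epsilon)d\log n}{\sI_\beta}$, then $\sigma$ is hidden.

In both identifiable regimes, $\sigma$ is recovered by a randomized polynomial-time algorithm.
\end{thm}

\begin{remark}
Take uniform binary labels, each flipped with probability $p=(1-\theta)/2\in(0,1/2)$, and $m=1$. Then $\sI=\sum_{j\geq1}\frac{\theta^{2j}}{2j(2j-1)}$ and $\sC=\sum_{j\geq1}\frac{\theta^{2j}}{2j}>\sI$. So at
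\[
r^d=\frac{d\log n}{\log2+p\log p+(1-p)\log(1-p)}
\]
the labeling passes directly from being hidden to being recoverable without a single error. For $q\geq3$ the two transitions can separate. If a label is kept with probability $\theta$ and resampled otherwise, then $\sI\sim(q-1)\theta^2/2$ and $\sC\sim q\theta^2/4$ as $\theta\to0$.
\end{remark}

\begin{remark}
A subpolynomial number of repetitions does not move the threshold in Theorem~\ref{thm-general}, but a polynomial number does. We have $\sI_\beta\to\sI$ as $\beta\downarrow0$, and $\sI_\beta\leq\log q$. The function $\lambda\log q-\Psi(\lambda)$ is nondecreasing with limit $\frac2q\sum_i\log(1/\theta_i)$. Hence the noiseless threshold of \cite{DL23} is restored exactly when $\beta\geq\frac2q\sum_i\log_q(1/\theta_i)$. For binary flips this reads $\beta\geq\log_2\frac1{1-2p}$.
\end{remark}

\begin{remark}
Noise has been studied for $d=1$. There, sufficiently weak noise leaves the threshold unchanged \cite{MRTM13}, and approximate assembly survives adversarial errors \cite{GMR16}. For $d\geq2$, Theorem~\ref{thm-general} shows that any loss of information in the channel moves the threshold. Part (ii) of Theorem~\ref{thm-exact} is related to population recovery \cite{DRWY12,DST16,PSW17}, where one learns a worst-case distribution on words from noisy samples. We need the exact sample exponent for the windows of a random labeling, which worst-case bounds do not provide.
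\end{remark}

\begin{remark}
One cannot reach the threshold by comparing reads in pairs. For binary flips and $r$ near the threshold, a read resembles polynomially many unrelated reads as closely as it resembles its neighbor. We instead compare reads with a running guess for the true window, and refresh this guess from many overlapping reads. Cleaning by many overlapping reads is an idea of \cite{MRTM13}. The scheme of seeding, percolating and filling holes is that of \cite{DL23}, and Lemmas~\ref{lem-forest} and~\ref{lem-line} adapt counting arguments from there. Our lower bounds use soft covering \cite{Wyn75,Hay11}, a chain rule in random order as in \cite{Rad97}, and a discretization in the spirit of \cite{YB99}. The main new points are a propagation rule that is correct simultaneously at all positions, and the matching spectral bounds in Sections~\ref{sec:large} and~\ref{sec:poly}.
\end{remark}

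\begin{remark}
For the identity channel, Theorem~\ref{thm-general} shows that the entropy bound of \cite{GGJ26} is sharp for almost identifiability. We do not determine the threshold for exact recovery in non-symmetric models.
\end{remark}

\noindent{\bf Conventions.} Cropping all reads turns the model into the one with a smaller $r$. Also, $\min\{\sI,m\sC\}$ takes finitely many values. Passing to subsequences, we may therefore assume throughout that
\begin{equation}\label{eq-rate}
\frac{\log N}{k}\to R\in(0,\infty)\,,
\end{equation}
and we have to compare $R$ with $\sI$, $\min\{\sI,m\sC\}$ or $\sI_\beta$. In particular, the numbers of words and of possible reads are polynomial in $N$, and $r=N^{o(1)}$. We write $c$ for positive constants that do not depend on $n$ and may change from line to line, and $n$ is always large. We write $|\cdot|$ for the $\ell_\infty$-distance on $\T$ and $\dH$ for the Hamming distance. The \emph{box at $v$} is $v+\Lambda_r$. Unless stated otherwise, functions of letters are extended to words as products; for instance $\varphi(x,y)=\prod_z\varphi(x_z,y_z)$. Finally, $(X,Y)$ stands for a window together with one read of it, and $\|\cdot\|$ is the norm of $L^2(Q^{\otimes k})$.

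\section{Proof of non-identifiability}\label{sec:lower}

\subsection{Preliminaries}

The three lemmas below are used in later sections as well. For $v\neq w$, let $\mathsf G(v,w)$ be the graph with the $k$ edges $\{v+z,w+z\}$, $z\in\Lambda_r$.

\begin{lemma}\label{lem-forest}
Let $F\geq0$ satisfy $\sum_a\mu(a)F(a,y)=1$ for all $y$ and $\sum_yQ(y)F(a,y)=1$ for all $a$. Let $v\neq w$ and $v'\neq w'$, and let $Y_1,Y_2$ be reads at $w,w'$ respectively, possibly the same read.

(a) $\mathsf G(v,w)$ is a forest, and $\E F(X_v,Y_1)=1$.

(b) Suppose that $|v-v'|\leq2r^2$, that $|v-w|,|v'-w'|>3r^2$, and that either $w-v\neq w'-v'$ or $|v-v'|\geq r$. Then the $2k$ edges of $\mathsf G(v,w)$ and $\mathsf G(v',w')$ form a forest, and $\E[F(X_v,Y_1)F(X_{v'},Y_2)]=1$.
\end{lemma}
\begin{proof}
Every orbit of a nonzero translation of $\T$ has diameter at least $n/3$. A cycle in $\mathsf G(v,w)$, a double edge included, would be an orbit of translation by $w-v$ inside the box at $v$. So there is none.

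In (b), the boxes at $v,v'$ are disjoint from those at $w,w'$, so each of the two graphs is a matching between these two sides. If $w-v=w'-v'$, the two matchings are vertex-disjoint. Otherwise a cycle alternates between them, and its vertices on the first side form an orbit of translation by $(w-v)-(w'-v')$. This is again impossible.

If the reads are distinct, averaging over the noise leaves a product over the edges of the kernel $(a,b)\mapsto\sum_yF(a,y)W_b(y)$. This kernel has $\mu$-mean one in each variable, so integrating out the leaves one at a time gives $1$. If $Y_1$ and $Y_2$ are the same read, its letters are i.i.d.\ with law $Q$ and independent of $(X_v,X_{v'})$. We regard them as the variables on the second side and integrate out leaves in the same way.
\end{proof}

\begin{lemma}\label{lem-bernstein}
Let $\gamma>0$, and let $\xi$ be a function on words with $|\xi|\leq N^{-\gamma}$ and $N\E\xi(X)^2\leq N^{-\gamma}$. Then $|\sum_v\xi(X_v)-N\E\xi(X)|\leq N^{-\gamma/4}$ with probability at least $1-\exp(-N^{\gamma/4})$.
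\end{lemma}
\begin{proof}
Greedy coloring splits the positions into at most $(2r)^d$ classes, in each of which the boxes are disjoint. Apply Bernstein's inequality to each class, with deviation $N^{-\gamma/4}(2r)^{-d}$.
\end{proof}

Suppose now that the model is symmetric and $W$ has rank $q$. The singular value decomposition gives $\varphi(a,y)=\sum_i\theta_ig_i(a)h_i(y)$, where $(g_i)$ is orthonormal in $L^2(\mu)$, $(h_i)$ is orthonormal in $L^2(Q)$, and $g_1=h_1=1$. For $\alpha\in\{1,\dots,q\}^{\Lambda_r}$ put $\theta_\alpha=\prod_z\theta_{\alpha_z}$, $g_\alpha(x)=\prod_zg_{\alpha_z}(x_z)$ and $h_\alpha(y)=\prod_zh_{\alpha_z}(y_z)$. Then
\begin{equation}\label{eq-svd}
\varphi(x,y)=\sum_\alpha\theta_\alpha g_\alpha(x)h_\alpha(y),\quad \E[h_\alpha(Y)\mid X]=\theta_\alpha g_\alpha(X),\quad \E[g_\alpha(X)\mid Y]=\theta_\alpha h_\alpha(Y).
\end{equation}

\begin{lemma}\label{lem-flat}
Let the weights $w_\alpha\geq0$ depend on $\alpha$ only through $\theta_\alpha$. Then for all $x$ and $y$,
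\[
\sum_\alpha w_\alpha g_\alpha(x)^2=\sum_\alpha w_\alpha\E[h_\alpha(Y)^2\mid X=x]=\sum_\alpha w_\alpha\,,\qquad \sum_\alpha w_\alpha\theta_\alpha^2h_\alpha(y)^2\leq\sum_\alpha w_\alpha\,.
\]
In particular $\|\varphi(x,\cdot)\|^2=\chi^k$ for every $x$, where $\chi=\sum_i\theta_i^2=e^{\Psi(1)}$.
\end{lemma}
\begin{proof}
The symmetries of $W$ act orthogonally on each singular subspace. So for each value $\theta$, the sums $\sum_{i:\theta_i=\theta}g_i(a)^2$ and $\sum_{i:\theta_i=\theta}\sum_yW_a(y)h_i(y)^2$ are invariant functions of $a$. By transitivity they equal their mean, which is the multiplicity of $\theta$. Taking products over $z$ gives the two equalities. The inequality follows from the first equality, the last identity in \eqref{eq-svd} and Jensen's inequality.
\end{proof}

We now begin the proof that $\sigma$ is hidden. Write $m=N^{\beta+o(1)}$, with $\beta=0$ in Theorem~\ref{thm-general}. In both theorems the hypothesis provides a $\lambda>\beta$ with $\Psi(\lambda)<(\lambda-\beta)R$, that is,
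\begin{equation}\label{eq-subcritical}
me^{k\Psi(\lambda)}\leq N^{\lambda-c}\,.
\end{equation}
In Theorem~\ref{thm-general} we can take $\lambda\leq1$, since $\Psi(\lambda)/\lambda\to\sI$ as $\lambda\downarrow0$.

List the $M=mN$ reads in uniformly random order as $\mathbf Y=(Y_1,\dots,Y_M)$, and let $V_1,\dots,V_M$ be their positions. Given $\sigma$ and $(V_s,Y_s)_{s<t}$, the density of $Y_t$ with respect to $Q^{\otimes k}$ is
\[
p_t(y)=\frac1{j}\sum_{s\geq t}\varphi(X_{V_s},y),\qquad j=M-t+1\,.
\]
Let $Z$ be a function of $\sigma$, let $\mathsf z$ be one of its values, and let $p$ be any probability density. The chain rule gives
\begin{equation}\label{eq-chain}
I(\sigma;\mathbf Y\mid Z=\mathsf z)\leq\sum_tI\big(\sigma,(V_s,Y_s)_{s<t};Y_t\mid Z=\mathsf z\big)\leq\sum_t\E[D(p_t\|p)\mid Z=\mathsf z]\,.
\end{equation}

\subsection{The case for $\lambda\leq1$}

Here $\mu$ and $W$ are arbitrary. We take $Z$ constant and $p=1$, so that the $t$-th term in \eqref{eq-chain} is $\E\log p_t(Y_t)$. We have $p_t(Y_t)\leq\frac mj\varphi(X_{V_t},Y_t)+A_1+A_2$. Here $A_1$ collects the terms whose box is disjoint from the box at $V_t$, and $A_2$ collects the other terms with $V_s\neq V_t$. Given the order, $X_{V_t}$ and $Y_t$, the mean of $A_1$ is at most $1$. By Lemma~\ref{lem-forest}(a), $\E A_2\leq2^dkm/j$. Jensen's inequality and the bound $\log(1+x)\leq x^\lambda/\lambda$ now give
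\[
\E\log p_t(Y_t)\leq\E\log\Big(1+\frac mj\varphi(X,Y)\Big)+\E A_2\leq\frac1\lambda\Big(\frac mj\Big)^\lambda e^{k\Psi(\lambda)}+\frac{2^dkm}{j}\,.
\]
Summing over $j\leq mN$ and using $\Psi\geq0$, we obtain $I(\sigma;\mathbf Y)\leq N^{1-\lambda+o(1)}me^{k\Psi(\lambda)}$. This is $o(N)$ by \eqref{eq-subcritical}.

\subsection{The case for $\lambda>1$}\label{sec:large}

Here the model is symmetric and $W$ has rank $q$. Some coefficients of $p_1$ can now be learned from the reads, and we hand these to the observer. Let $\mathcal A=\{\alpha:m\theta_\alpha^2\geq1\}$. By \eqref{eq-subcritical},
\[
B:=\sum_\alpha\min\{1,m\theta_\alpha^2\}\leq\sum_\alpha(m\theta_\alpha^2)^{1/\lambda}=\big(me^{k\Psi(\lambda)}\big)^{1/\lambda}\leq N^{1-c}\,.
\]
Each of $|\mathcal A|$, $\chi^k$ and $m\sum_{\alpha\notin\mathcal A}\theta_\alpha^2$ is at most $B$.

We have $p_1=\sum_\alpha b_\alpha\theta_\alpha h_\alpha$, where $b_\alpha=N^{-1}\sum_vg_\alpha(X_v)$. Round $b_\alpha$ to the nearest multiple $\tilde b_\alpha$ of $1/M$, and set
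\[
Z=(\tilde b_\alpha)_{\alpha\in\mathcal A},\qquad p_Z=\sum_{\alpha\in\mathcal A}\tilde b_\alpha\theta_\alpha h_\alpha\,.
\]
Since $|b_\alpha|\leq q^{k/2}$, the entropy of $Z$ is $O(B\log N)$. The index $\mathbf1=(1,\dots,1)$ lies in $\mathcal A$ and $\tilde b_{\mathbf1}=1$, so $p_Z$ has integral $1$.

We claim that $\min_yp_Z(y)\geq1/2$ w.h.p. Fix $y$, and let $\xi(x)=N^{-1}\sum_{\alpha\in\mathcal A\setminus\{\mathbf1\}}\theta_\alpha g_\alpha(x)h_\alpha(y)$. Then $\E\xi(X)=0$. By Lemma~\ref{lem-flat} and the Cauchy--Schwarz inequality, both $|\xi|$ and $N\E\xi(X)^2$ are at most $|\mathcal A|/N$, and $|p_Z(y)-1-\sum_v\xi(X_v)|\leq|\mathcal A|/M$. The claim follows from Lemma~\ref{lem-bernstein} and a union bound over $y$.

When $p_Z\geq1/2$, bounding relative entropy by the chi-square divergence gives
\[
D(p_t\|p_Z)\leq2\|p_t-p_Z\|^2\leq4\|p_t-p_1\|^2+4\|p_1-p_Z\|^2\,.
\]
Given $\sigma$, the function $p_t$ is the average of $j$ vectors drawn without replacement from a population with mean $p_1$. Each vector has squared norm $\chi^k$, so $\E\|p_t-p_1\|^2\leq\chi^k/j$. For $\alpha\neq\mathbf1$, independence of disjoint boxes gives $\E b_\alpha^2\leq2^dk/N$. Hence
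\[
M\,\E\|p_1-p_Z\|^2\leq\frac{|\mathcal A|}{M}+2^dk\,m\sum_{\alpha\notin\mathcal A}\theta_\alpha^2=O(B\log N)\,.
\]
We use \eqref{eq-chain} with $p=p_Z$ for the values of $Z$ with $p_Z\geq1/2$, and the trivial bound $N\log q$ for the others. This yields
\[
I(\sigma;\mathbf Y)\leq H(Z)+I(\sigma;\mathbf Y\mid Z)=O(B\log N)+o(N)=o(N)\,.
\]

\subsection{Consequences for estimators}\label{sec:consequences}

Fix $\gamma>0$. If $\hat\sigma$ were independent of $\sigma$, its overlap would exceed $\max_a\mu(a)+\gamma$ with probability at most $Ne^{-2\gamma^2N}$, by Hoeffding's inequality. By the data processing inequality, the true probability is thus at most $(I(\sigma;\mathbf Y)+\log2)/(2\gamma^2N-\log N)$. This tends to $0$ when $\sigma$ is hidden.

This proves the negative part of Theorem~\ref{thm-exact}(i) when $\sI\leq m\sC$. In the remaining case $mk\sC\leq(1-\epsilon)\log N$, and we reveal the positions of all reads. We then face $N$ independent problems, each of guessing a label from $\ell=mk$ readings. Let $a,b,P$ attain the minimum defining $\sC$. Consider the sequences in $\Gamma^\ell$ of one empirical distribution $P_\ell$, where $P_\ell\to P$ and $P_\ell$ has the same support as $P$. They give $\sum\min\{W_a^{\otimes\ell},W_b^{\otimes\ell}\}\geq e^{-\ell(\sC+o(1))}$. So the optimal guess errs with probability at least $N^{-1+\epsilon/2}$ at each vertex, independently. Allowing for the $N$ translations, the overlap equals $1$ with probability at most $N\exp(-N^{\epsilon/2})$.

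\section{Proof of identifiability for few repetitions}\label{sec:few}

In this section $m=N^{o(1)}$ and $R<\sI$. We first describe the algorithm and state the facts that prove its correctness. Their proofs occupy the subsections.

Fix a small $\delta>0$ with $R<\sI-7\delta$. Put $s(a,y)=\log(e^{-\delta}\varphi(a,y)+1-e^{-\delta})$. This function is bounded, and $F=e^s$ satisfies the hypothesis of Lemma~\ref{lem-forest}. For words $x,x'$ and a read $y$, define
\[
S(x,y)=\sum_zs(x_z,y_z),\qquad \bar S(x,x')=\E[S(x,Y)\mid X=x'],\qquad \mathcal I(x)=\sum_zD(W_{x_z}\|Q)\,.
\]
Note that $\sum_yW_b(y)s(a,y)=D(W_b\|Q)-D\big(W_b\,\|\,e^{-\delta}W_a+(1-e^{-\delta})Q\big)$. Since the rows of $W$ are distinct, Pinsker's inequality gives a constant $c_0>0$, the same for all small $\delta$, such that
\begin{equation}\label{eq-score}
\bar S(x,x)\geq\mathcal I(x)-\delta k,\qquad \bar S(x,x')\leq\mathcal I(x')-c_0\,\dH(x,x')\,.
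\end{equation}
Fix a small $\eta>0$ such that changing $3\eta k$ letters of $x$ changes $S(x,y)$ and $\mathcal I(x)$ by at most $\delta k$. Let $y$ be a read at position $w$.
\begin{itemize}
\item The read $y$ \emph{matches} the word $x$ if $S(x,y)\geq k(\sI-6\delta)$.
\item The read $y$ \emph{deviates against} $x$ if $|S(x,y)-\bar S(x,X_w)|>\delta k$.
\item For $v\neq w$, the pair $(v,y)$ is a \emph{false pair} with \emph{shift} $w-v$ if $S(X_v,y)\geq k(\sI-7\delta)$.
\item The position $v$ is \emph{typical} if $|\mathcal I(X_v)-k\sI|\leq\delta k$. It is a \emph{defect} if it is not typical, or some read at $v$ deviates against $X_v$, or there is a false pair $(v,y)$.
\end{itemize}
Let $L=\lfloor\sqrt r\rfloor$ and $U=\{0,e_2,\dots,(L-1)e_2\}$, where $e_2$ is the second unit vector. We call $v+U$ the \emph{segment} at $v$, and we call $v$ and its segment \emph{open} if the segment contains no defect. For a word $x$ and $u\in U$, let $x^u$ be the word with $x^u_z=x_{z+u}$ if $z+u\in\Lambda_r$, and $x^u_z=1$ otherwise. Thus $\dH((X_v)^u,X_{v+u})=o(k)$.

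The algorithm has two subroutines.

\smallskip
\noindent{\bf The test.} Let $x$ be a guess for $X_v$. It is \emph{accepted} if $\mathcal I(x)\geq k(\sI-2\delta)$ and, for each $u\in U$, exactly $m$ reads match $x^u$. These $m$ reads are then \emph{assigned} to $v+u$.

\smallskip
\noindent{\bf The decoder.} Fix $\sC'\in(0,\sC)$. The sets $\mathcal K_a=\{P:D(P\|W_a)\leq\sC'\}$ are compact and pairwise disjoint. A list of symbols from $\Gamma$ is decoded as the label $a$ for which $\mathcal K_a$ is nearest to its empirical distribution. We call a list of $\ell$ true readings of a vertex $z$ \emph{misleading} if its empirical distribution lies outside $\mathcal K_{\sigma_z}$. By the method of types \cite[Chapter 11]{CT06}, for a fixed set of $\ell$ readings,
\begin{equation}\label{eq-sanov}
\P(\text{the list is misleading}\mid\sigma)\leq(\ell+1)^{|\Gamma|}e^{-\ell\sC'}\,.
\end{equation}
A list that is not misleading is decoded correctly, even after a fraction $o(1)$ of its symbols is altered.

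\smallskip
The algorithm has three steps.

\noindent{\bf Step 1: finding a seed.} Find a word that is close to some window. Its unknown position serves as the origin of coordinates.

\noindent{\bf Step 2: percolation of guesses.} Test each position that has a guess, once. If the guess at $v$ is accepted, decode every vertex of $\bigcap_{u\in U}(v+u+\Lambda_r)$ from the $mL$ assigned reads. Use the result, completed arbitrarily, as the new guess at $v$ and as the guess at each neighbor of $v$ that has none.

\noindent{\bf Step 3: exact recovery.} In the symmetric case, fill in the remaining vertices one at a time, and then decode every vertex once more.

\smallskip
A \emph{neighborhood} is a ball of radius $r^2$ in $\T$. The first lemma says that defects are sparse everywhere.

\begin{lemma}\label{lem-defects}
There is a constant $J$ such that w.h.p.\ there are at most $N^{1-c}$ defects and every neighborhood $\mathcal N$ has the following properties.

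(a) For each $t\in\T$, there are at most $J$ pairs $(v,y)$ such that $v\in\mathcal N$, $y$ is a read at $v+t$, and $y$ deviates against $X_v$.

(b) The false pairs $(v,y)$ with $v\in\mathcal N$ have at most $J$ distinct shifts.

(c) Any set of defects in $\mathcal N$ at mutual distance at least $r$ has at most $J$ elements.
\end{lemma}

From now on we work on the event of this lemma. The next lemma is the reason why errors never spread. An impostor among the reads makes the test reject, unless one of the true reads happens to deviate.

\begin{lemma}\label{lem-test}
Suppose that $\dH(x,X_v)\leq2\eta k$. If $v$ is open, then $x$ is accepted. Whenever $x$ is accepted, the reads assigned to $v+u$ include every read at $v+u$ that does not deviate against $X_{v+u}$.
\end{lemma}

Consider accepted guesses of this accuracy for disjoint segments within one neighborhood. By Lemma~\ref{lem-defects}(a) with $t=0$,
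\begin{equation}\label{eq-few-wrong}
\text{the assigned reads are the true reads of these segments, with at most $J$ replacements.}
\end{equation}

\begin{lemma}\label{lem-holes}
Fix $K\geq1$. The positions within distance $Kr$ of a defect can be covered by rectangles, called \emph{holes}, that have diameter $O(r)$, mutual distance more than $4r$, and total size at most $N^{1-c}$. The complement of the holes is connected.
\end{lemma}

We take $K=1$ until Section~\ref{sec:box}. Every position outside the holes is open.

\begin{proposition}\label{prop-Step-1}
A randomized polynomial-time algorithm finds w.h.p.\ a word $x$ such that $\dH(x,X_v)\leq\eta k$ for some $v$ outside the holes.
\end{proposition}

\begin{proposition}\label{prop-Step-2}
W.h.p., Step 2 started from any such seed gives a guess to every position outside the holes, and all guesses it produces have $o(k)$ errors, uniformly in the position.
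\end{proposition}

These imply the positive part of Theorem~\ref{thm-general}. Choose $z\in\Lambda_r$ uniformly at random, and let $\hat\sigma_{v+z}$ be the letter at $z$ of the guess at $v$, or an arbitrary label if there is no guess. Averaged over $z$, the fraction of wrong labels is $o(1)$. The positive part of Theorem~\ref{thm-exact}(i) is the following statement.

\begin{proposition}\label{prop-Step-3}
Suppose that the model is symmetric and $R<\min\{\sI,m\sC\}$. For a suitable choice of $\sC'$ and $\delta$, Step 3 recovers all labels w.h.p.\ in polynomial time.
\end{proposition}

\subsection{Proofs for the test}

\begin{proof}[Proof of Lemma~\ref{lem-defects}]
By Hoeffding's inequality, a position is atypical with probability at most $N^{-c}$. Given $\sigma$, a read deviates against a prescribed word with probability at most $N^{-c}$, independently for distinct reads. By Lemma~\ref{lem-forest}(a) and Markov's inequality, a prescribed pair is false with probability at most $\omega:=e^{-k(\sI-7\delta)}$, and $mN\omega\leq N^{-c}$. So each position is a defect with probability at most $N^{-c}$, which bounds the number of defects. Property (a) fails with probability at most $N^2(N^{-c+o(1)})^J$, which is $o(1)$ for large $J$.

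We claim that the following hold w.h.p.\ for all false pairs $(v,y)$ and $(v',y')$, where $y,y'$ are reads at $w,w'$.
\begin{enumerate}
\item[(1)] $|v-w|>3r^2$.
\item[(2)] If $|v-v'|\leq2r^2$ and $|w-w'|\leq2r^2$, then the two shifts are equal and $|v-v'|<r$.
\end{enumerate}
The expected number of violations of (1) is at most $N^{1+o(1)}\omega$. By Lemma~\ref{lem-forest}(b), the expected number of violations of (2) by pairs obeying (1) is at most $N^{2+o(1)}\omega^2$. Both tend to $0$.

Assume (1) and (2), and take $J$ false pairs in a neighborhood with distinct shifts. The boxes of their reads are disjoint from each other and from all boxes at positions in the neighborhood. Conditioning on the labels in the latter boxes, we see that such a prescribed family is false with probability at most $\omega^J$. A union bound gives $N(N^{1+o(1)}\omega)^J=o(1)$ for large $J$, which proves (b).

By (2), false pairs in a neighborhood whose positions are at distance at least $r$ have different shifts. Positions at mutual distance at least $r$ are atypical independently, so w.h.p.\ each neighborhood contains boundedly many such atypical positions. Together with (a) and (b), this proves (c) after enlarging $J$.
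\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-test}]
For $u\in U$ we have $\dH(x^u,X_{v+u})\leq3\eta k$. Also $|\mathcal I(x)-\mathcal I(X_{v+u})|\leq\delta k$, since $\mathcal I$ depends only on letter counts. Suppose that $\mathcal I(x)\geq k(\sI-2\delta)$, and let $y$ be a read at $v+u$ that does not deviate against $X_{v+u}$. By \eqref{eq-score},
\[
S(x^u,y)\geq S(X_{v+u},y)-\delta k\geq\mathcal I(X_{v+u})-3\delta k\geq k(\sI-6\delta)\,.
\]
So $y$ matches $x^u$, which proves the second assertion. If $v$ is open, then $\mathcal I(x)\geq k(\sI-2\delta)$, and all $m$ reads at $v+u$ match $x^u$. Any other matching read would form a false pair with $v+u$, so there is none.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-holes}]
Take a maximal set of defects at mutual distance at least $r$, and put a cube of radius $(K+1)r$ around each. As long as two rectangles are within distance $4r$, replace them by the smallest rectangle containing both. A rectangle formed from $j$ cubes has diameter at most $(2K+6)rj-4r$. If $j\leq2J$ it lies in a neighborhood, and then $j\leq J$ by Lemma~\ref{lem-defects}(c). By induction, $j\leq J$ for every rectangle. This gives the bounds on diameter and total size. Since $d\geq2$, the positions at distance $1$ from a hole form a connected set. This set meets no hole, so any path can be rerouted around the holes.
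\end{proof}

\subsection{Proofs for Step 1}

\begin{proof}[Proof of Proposition~\ref{prop-Step-1}]
In this proof only, the score and all notions derived from it are defined with $\delta'=\min\{\delta,c_0\eta/9\}$ in place of $\delta$. The holes and $\eta$ are unchanged.

A \emph{candidate} is a word $x$ together with $L$ distinct reads $(y_u)_{u\in U}$ such that $y_u$ matches $x^u$ for each $u$. The algorithm greedily builds a maximal family of candidates with pairwise disjoint sets of reads. To do so it goes through all words and solves bipartite matching problems among the unused reads. It outputs the word of a uniformly random member of the family.

By Lemma~\ref{lem-defects} applied with $\delta'$, w.h.p.\ at least $N/2$ positions are open. Each open $v$ gives a candidate, consisting of $X_v$ and one read at each position of $v+U$. A read belongs to at most $L$ of these candidates, so the maximal family has at least $N/(2L^2)$ members. At most $N^{1-c}$ reads have a position that is atypical or within distance $r$ of a hole. Hence w.h.p.\ the chosen member contains no such read.

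There is a constant $J'$ such that w.h.p.\ the following hold for all words $x$.
\begin{enumerate}
\item[(1)] There are no $J'$ reads with pairwise disjoint boxes that each match some $x^u$.
\item[(2)] No ball of radius $r$ contains the positions of $J'$ reads that each deviate against some $x^u$.
\end{enumerate}
Indeed, a read matches a fixed word with probability at most $e^{-k(\sI-6\delta')}$, so both failure probabilities are at most $q^kN\cdot N^{-cJ'}$.

By (1), the positions of the reads of any candidate lie in fewer than $J'$ balls of radius $r$. Since $L>(J')^2$, by (2) one of these reads, say $y_u$ at position $w$, does not deviate against $x^u$. Thus $\bar S(x^u,X_w)\geq k(\sI-7\delta')$. For the chosen member $w$ is typical, so \eqref{eq-score} gives $\dH(x^u,X_w)\leq8\delta'k/c_0$. Therefore $\dH(x,X_{w-u})\leq\eta k$, and $w-u$ lies outside the holes.
\end{proof}

\subsection{Proofs for Step 2}

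\begin{proof}[Proof of Proposition~\ref{prop-Step-2}]
Fix $v$. Each vertex of $\bigcap_{u\in U}(v+u+\Lambda_r)$ has $mL$ true readings in the reads of the segment at $v$. Given $\sigma$, these lists are misleading independently, each with probability at most $e^{-cL}$ by \eqref{eq-sanov}. More than $k/\log k$ of them are misleading with probability at most $2^ke^{-cLk/\log k}=o(1/N)$. So w.h.p.\ this happens for no $v$.

On this event, suppose that a guess at $v$ with at most $2\eta k$ errors is accepted. By \eqref{eq-few-wrong}, at most $k/\log k$ vertices are decoded wrongly. The decoded vertices cover all but $o(k)$ vertices of the box at $v$, and of the box at each neighbor of $v$. So the new guesses have $o(k)$ errors, and by induction the same holds for all guesses produced. By Lemma~\ref{lem-test} the guess at an open position is always accepted. By Lemma~\ref{lem-holes}, every position outside the holes is therefore reached.
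\end{proof}

\subsection{Proofs for Step 3}

The model is now symmetric. So $\mathcal I(x)=k\sI$ for all $x$, and every position is typical. Also $R<\sI\leq\log q$. Along the edges of a forest, the events that the two endpoints have equal labels are independent and have probability $1/q$. Hence, whenever $R<\log q$, we can fix $\zeta,\zeta'>0$ with $R+\zeta'<\log q$ such that every forest with $e\leq2k$ edges satisfies
\begin{equation}\label{eq-near}
\P(\text{at most $4\zeta k$ edges have unequal labels})\leq e^{\zeta'k}q^{-e}\,.
\end{equation}
Choose $\sC'$ and $R'$ with $R<R'\leq\min\{\log q,m\sC'\}$. Then choose $\delta$ so small that in addition $9\delta/c_0\leq\zeta$ and $(1-\delta)R'>R$.

Call $(v,w)$ a \emph{repeat} if $v\neq w$ and $\dH(X_v,X_w)\leq\zeta k$. Let $\mathcal R$ be the set of positions that occur in a repeat; it depends only on $\sigma$. The reads at such positions may be unusable, so we have to weigh the probability of many repeats near a vertex against the resulting loss of information. A \emph{line} is a set of $r$ consecutive positions in direction $e_2$.

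\begin{lemma}\label{lem-line}
There is an event $\mathcal G$, determined by $\sigma$ and holding w.h.p., such that for every line $\mathcal L$ and every $t\in[0,1]$,
\[
\P(\mathcal G,\ |\mathcal R\cap\mathcal L|\geq tr)\leq q^{-tk}\,.
\]
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the event that every repeat $(v,w)$ has $|v-w|>3r^2$, and that any two repeats $(v,w),(v',w')$ with $|v-v'|,|w-w'|\leq r$ satisfy $w-v=w'-v'$. By Lemma~\ref{lem-forest} and \eqref{eq-near},
\[
\P(\mathcal G^c)\leq N^{1+o(1)}e^{\zeta'k}q^{-k}+N^{2+o(1)}e^{\zeta'k}q^{-2k}=o(1)\,.
\]
Let $t>0$, and suppose that the event in the lemma occurs. Choose a repeat $(v,w)$ for each $v\in\mathcal R\cap\mathcal L$, and group these positions according to $w-v$. Say there are $j$ groups, with shifts $s_1,\dots,s_j$. Let $\ell_i$ be the distance between the two extreme positions of group $i$, so that $\sum_i\ell_i\geq tr-j$. The union $B_i$ of the boxes at these two positions has $k(1+\ell_i/r)$ vertices, and the labels on $B_i$ and $B_i+s_i$ differ in at most $2\zeta k$ places. On $\mathcal G$, the sets $B_i+s_i$ are disjoint from each other and from all of $B_1,\dots,B_j$. For prescribed sets of this kind the $j$ events are independent. Each group has at most $Nr^2$ choices of shift and extreme positions. By \eqref{eq-near}, the probability is at most
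\[
q^{-tk}\sum_{j\geq1}\big(Nr^2e^{\zeta'k}q^{-k+k/r}\big)^j\leq q^{-tk}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-Step-3}]
The positions whose box contains a vertex $z$ form the cube $z-\Lambda_r$. Split this cube into $r^{d-1}$ lines, and cut $\lfloor r/L\rfloor$ consecutive segments from the start of each line. We call these the \emph{segments of $z$}. Let $t(z)$ be the largest density of $\mathcal R$ in one of these lines. Fix $t_0\in(R/\log q,1)$. By Lemma~\ref{lem-line}, w.h.p.\ $t(z)\leq t_0$ for all $z$.

We first count open segments. Suppose that a segment contains a position $v$ with a false pair $(v,y)$, where $y$ is a read at $w$ that does not deviate against $X_v$. By \eqref{eq-score}, $\dH(X_v,X_w)\leq8\delta k/c_0$, and so the whole segment lies in $\mathcal R$. By Lemma~\ref{lem-defects}(a) and (b), at most $J^2+J$ defects in $z-\Lambda_r$ arise in any other way. Consequently, for every union $A$ of lines of $z-\Lambda_r$,
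\begin{equation}\label{eq-open-count}
\text{the open segments of $z$ in $A$ cover at least $(1-t(z))|A|-o(k)$ positions.}
\end{equation}

Call $z$ \emph{$t$-unreliable} if, for some family of segments of $z$ covering at least $tk$ positions, the true readings of $z$ from these positions form a misleading list. There are only $2^{k/L}=N^{o(1)}$ families. This is the reason for testing whole segments: it lets the accepted family depend on the noise at no cost. By \eqref{eq-sanov},
\begin{equation}\label{eq-unreliable}
\P(z\text{ is $t$-unreliable}\mid\sigma)\leq N^{o(1)}e^{-tkR'}\,.
\end{equation}
Given $\sigma$, these events are independent for distinct $z$. Put $t_1=(1-t_0)\eta/2$. A union bound shows that w.h.p.\ every box contains $O(1)$ vertices that are $t_1$-unreliable.

We now describe Step 3. Partition $\T$ into rectangular cells with side lengths between $r/4$ and $r/2$. If the smallest corner of a cell has a guess, label the cell from that guess. By Proposition~\ref{prop-Step-2}, every box then contains $o(k)$ wrong labels, and all unlabeled vertices are within distance $r$ of a hole.

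Call an unlabeled vertex $z$ \emph{ready} if all vertices within distance $r$ of $z$ that have a smaller first coordinate are labeled. (Coordinates of nearby vertices are compared in the obvious way.) The holes are small and more than $4r$ apart. So among the unlabeled vertices near a given hole, one with the smallest first coordinate is ready.

For a ready $z$, let $A$ consist of the $v\in z-\Lambda_r$ with $z_1-v_1\geq(1-\eta)r$. This is a union of lines of total size $\eta k-o(k)$, and the box at each $v\in A$ has at most $\eta k$ unlabeled vertices. Test every segment of $z$ in $A$, using the current labels, completed arbitrarily, as guesses. Label $z$ by decoding its readings in the reads assigned to the accepted segments. Repeat until all vertices are labeled.

As long as every box contains $o(k)$ wrong labels, these guesses have at most $2\eta k$ errors. By Lemma~\ref{lem-test} and \eqref{eq-open-count}, the accepted segments then cover at least $t_1k$ positions. By \eqref{eq-few-wrong}, $z$ is labeled correctly unless it is $t_1$-unreliable. This adds only $O(1)$ wrong labels to any box. By induction, we end with a labeling of all of $\T$ that has $o(k)$ wrong labels in every box.

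Finally, take all guesses from this labeling. For every vertex $z$, test all segments of $z$ and decode $z$ again. By Lemma~\ref{lem-test}, \eqref{eq-open-count} and \eqref{eq-few-wrong}, the result is correct unless $z$ is $(1-t(z)-\delta)$-unreliable. By Lemma~\ref{lem-line} and \eqref{eq-unreliable}, the probability that this happens and $\mathcal G$ holds is at most
\[
N^{o(1)}\max_{0\leq t\leq1}q^{-tk}e^{-(1-t-\delta)kR'}\leq N^{o(1)}e^{-(1-\delta)kR'}\leq N^{-1-c}\,.
\]
A union bound over $z$ completes the proof.
\end{proof}

\section{Proof of identifiability for polynomially many repetitions}\label{sec:poly}

In this section the model is symmetric, $W$ has rank $q$, $m=N^{\beta+o(1)}$ with $\beta>0$, and $R<\sI_\beta$. By \eqref{eq-Psi} and the positivity of $\Psi$ on $(0,\infty)$,
\begin{equation}\label{eq-supercritical}
R<\log q,\qquad\text{and}\qquad \lambda R-\Psi(\lambda)<\beta R=\lim\frac{\log m}{k}\quad\text{for all }\lambda\geq0\,.
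\end{equation}
Here the noise can be removed completely before assembling.

\begin{proposition}\label{prop-deck}
A polynomial-time algorithm recovers the multiset $\{X_v:v\in\T\}$ w.h.p.
\end{proposition}

The positive part of Theorem~\ref{thm-exact}(ii) follows by applying part (i) to this multiset, with the identity channel and $m=1$. For that channel $\sI=\log q$ and $\sC=\infty$.

To detect a word $x$ among the windows we use a linear statistic $m^{-1}\sum_yf(x,y)$, where the sum is over all reads. In the following lemma, (a) controls the noise in this sum, (b) controls the contribution of unrelated windows, and (c) describes the signal.

\begin{lemma}\label{lem-filter}
There is an invertible $q\times q$ matrix $G$, independent of $n$, with unit diagonal and all other entries of modulus less than $1$, for which the following holds. There is a function $f$, computable in polynomial time, such that for all $x,x',y$, with $\kappa(x,x')=\E[f(x,Y)\mid X=x']$,
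\begin{enumerate}
\item[(a)] $|f(x,y)|\leq mN^{-c}$, \ $\E[f(x,Y)^2\mid X=x']\leq mN^{-c}$ \ and \ $\E f(x,Y)^2\leq mN^{-1-c}$;
\item[(b)] $|\E\kappa(x,X)|\leq N^{-1-c}$ \ and \ $\E\kappa(x,X)^2\leq N^{-1-c}$;
\item[(c)] $|\kappa(x,x')-G(x,x')|\leq N^{-c}$, where $G(x,x')=\prod_zG(x_z,x'_z)$.
\end{enumerate}
\end{lemma}

\subsection{Removing the noise}

\begin{proof}[Proof of Proposition~\ref{prop-deck}]
Let $\Phi(x)=m^{-1}\sum_yf(x,y)$. Given $\sigma$, this is a sum of independent terms of modulus at most $N^{-c}$, with mean $\sum_v\kappa(x,X_v)$. Its conditional variance is at most $\sum_v\xi(X_v)$, where $\xi(x')=m^{-1}\E[f(x,Y)^2\mid X=x']$. By (a) and Lemma~\ref{lem-bernstein}, w.h.p.\ this variance is at most $N^{-c}$ for all $x$. Bernstein's inequality then shows that w.h.p.\ $\Phi(x)=\sum_v\kappa(x,X_v)+o(1)$, uniformly in $x$.

Take $\zeta$ as in \eqref{eq-near}, so that $\P(\dH(x,X)\leq2\zeta k)\leq N^{-1-c}$ for each $x$. By (b) and (c), the function $x'\mapsto\kappa(x,x')\mathbf1\{\dH(x,x')>\zeta k\}$ satisfies the hypotheses of Lemma~\ref{lem-bernstein} and has mean $O(N^{-1-c})$. So w.h.p.\ the windows at distance more than $\zeta k$ from $x$ contribute $o(1)$ in total, uniformly in $x$.

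Next, there is a constant $J$ such that w.h.p.\ every word has at most $J$ windows within distance $2\zeta k$. Indeed, by Lemma~\ref{lem-forest}(a) and \eqref{eq-near}, w.h.p.\ no two windows with intersecting boxes are within distance $4\zeta k$ of each other. For $J$ disjoint boxes, a union bound gives $q^k(N\cdot N^{-1-c})^J=o(1)$.

Fix a word $x_0$, and let $\mathcal D$ be the multiset of windows within distance $2\zeta k$ of $x_0$. By the above and (c),
\begin{equation}\label{eq-fit}
\max_{x:\,\dH(x,x_0)\leq2J}\Big|\Phi(x)-\sum_{x'\in\mathcal D}G(x,x')\Big|=o(1)\,,
\end{equation}
uniformly in $x_0$. By exhaustive search, the algorithm finds a multiset $\mathcal D'$ of at most $J$ words that minimizes the left side of \eqref{eq-fit}. It reports the multiplicity of $x_0$ in $\mathcal D'$.

To see that this is correct, choose a set $A\subset\Lambda_r$ of at most $2J$ coordinates on which $x_0$ differs from every other word in $\mathcal D$ and $\mathcal D'$. For each $x'$ in either multiset,
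\[
\sum_{x:\ x=x_0\text{ outside }A}\Big(\prod_{z\in A}G^{-1}((x_0)_z,x_z)\Big)G(x,x')=\mathbf1\{x'=x_0\}\,.
\]
This linear combination has boundedly many bounded coefficients. Applying it to \eqref{eq-fit} for $\mathcal D$ and for $\mathcal D'$ shows that the two multiplicities of $x_0$ differ by $o(1)$. Being integers, they are equal.
\end{proof}

\subsection{Construction of the statistic}

\begin{proof}[Proof of Lemma~\ref{lem-filter}]
Let $R_1$ be the left derivative of $\Psi$ at $1$. For $\lambda\geq1$, let $H_\lambda$ be the entropy of the probability vector $\pi_i=\theta_i^{2/\lambda}/\sum_j\theta_j^{2/\lambda}$. We consider three cases, which together cover all $R<\log q$. In each case $\gamma>0$ is a sufficiently small constant.

\smallskip
\noindent{\bf Case 1: $R<R_1$.} Let $\lambda_0=\inf\{\lambda\in(0,1):\Psi'(\lambda)>R\}$. As $\lambda\downarrow\lambda_0$, the quantity $\lambda\Psi'(\lambda)-\Psi(\lambda)$ tends to $\lambda_0R-\Psi(\lambda_0)$. By convexity and \eqref{eq-supercritical}, every $\lambda$ slightly larger than $\lambda_0$ satisfies
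\[
\Psi'(\lambda)>R,\qquad\lambda\Psi'(\lambda)-\Psi(\lambda)<\beta R\,.
\]
Put $G(a,b)=e^{-\Psi(\lambda)}\sum_yQ(y)\varphi(a,y)^\lambda\varphi(b,y)$. By symmetry $G(a,a)=1$. By H\"older's inequality, which is strict for distinct rows, $0\leq G(a,b)<1$ for $a\neq b$. The determinant of the matrix of sums $\sum_yQ(y)\varphi(a,y)^\lambda\varphi(b,y)$ is analytic in $\lambda>0$. It is nonzero at $\lambda=1$, where the matrix is the Gram matrix of linearly independent vectors. So we can choose $\lambda$ with $G$ invertible. Define
\[
f(x,y)=e^{-k\Psi(\lambda)}\varphi(x,y)^\lambda\,\mathbf1\{|\log\varphi(x,y)-k\Psi'(\lambda)|\leq\gamma k\}\,.
\]
Then $0\leq f\leq mN^{-c}$ and $0\leq\kappa\leq G\leq1$. Moreover,
\[
\E\kappa(x,X)=\E f(x,Y)=\E\Big[\frac{f(x,Y)}{\varphi(x,Y)}\ \Big|\ X=x\Big]\leq e^{-k(\Psi'(\lambda)-\gamma)}\leq N^{-1-c}\,.
\]
These bounds imply (a) and (b).

For (c), suppose that $G(x,x')>0$, and tilt the law of $Y$ given $X=x'$ by $\varphi(x,Y)^\lambda$. Then $\kappa(x,x')/G(x,x')$ is the tilted probability of the event in the definition of $f$. Under the tilted law, the variables $\log\varphi(x_z,Y_z)$ are independent and bounded, with mean $\Psi'(\lambda)$ whenever $x_z=x'_z$. So (c) follows from Hoeffding's inequality when $\dH(x,x')\leq\gamma'k$, for a small constant $\gamma'$. For the other pairs, $G(x,x')\leq N^{-c}$.

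\smallskip
In the other two cases we truncate the singular value decomposition. For $\lambda\geq1$ let $\pi_\alpha=\prod_z\pi_{\alpha_z}$ and $\mathcal T=\{\alpha:|\log\pi_\alpha+kH_\lambda|\leq\gamma k\}$. By Hoeffding's inequality, $\sum_{\alpha\notin\mathcal T}\pi_\alpha\leq N^{-c}$. Define
\[
f_1(x,y)=\sum_{\alpha\in\mathcal T}\frac{\pi_\alpha}{\theta_\alpha}g_\alpha(x)h_\alpha(y),\qquad G(a,b)=\sum_i\pi_ig_i(a)g_i(b)\,.
\]
The matrix $G$ is positive definite and has unit diagonal, by the proof of Lemma~\ref{lem-flat}. Thus its other entries have modulus less than $1$. By \eqref{eq-svd}, the conditional mean of $f_1$ is $\kappa_1(x,x')=\sum_{\alpha\in\mathcal T}\pi_\alpha g_\alpha(x)g_\alpha(x')$. Lemma~\ref{lem-flat} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq-kappa1}
|\kappa_1-G|\leq\sum_{\alpha\notin\mathcal T}\pi_\alpha,\qquad \max\big\{|\E\kappa_1(x,X)|,\ \E\kappa_1(x,X)^2\big\}\leq\max_{\alpha\in\mathcal T}\pi_\alpha\leq e^{-k(H_\lambda-\gamma)}\,.
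\end{equation}
So $\kappa_1$ satisfies (b) and (c) whenever $H_\lambda>R$.

\smallskip
\noindent{\bf Case 2: $H_1\leq R<\log q$.} The $\theta_i$ are not all equal, so $H_\lambda$ increases strictly and continuously to $\log q$. Apply \eqref{eq-supercritical} at the point where $H_\lambda=R$, and then increase $\lambda$ slightly. This gives $H_\lambda>R$ and $\lambda H_\lambda-\Psi(\lambda)<\beta R$. We take $f=f_1$, and only (a) remains to be checked. Since $\theta_\alpha^2=\pi_\alpha^\lambda e^{k\Psi(\lambda)}$,
\[
\Theta:=\max_{\alpha\in\mathcal T}\theta_\alpha^{-2}\leq e^{k(\lambda H_\lambda+\lambda\gamma-\Psi(\lambda))}\leq mN^{-c}\,.
\]
By Lemma~\ref{lem-flat} and the Cauchy--Schwarz inequality,
\begin{gather*}
|f(x,y)|\leq\Theta\sum_\alpha\pi_\alpha|g_\alpha(x)|\,\theta_\alpha|h_\alpha(y)|\leq\Theta\,,\\
\E[f(x,Y)^2\mid X=x']\leq\Theta\Big(\sum_\alpha\pi_\alpha g_\alpha(x)^2\Big)\Big(\sum_\alpha\pi_\alpha\E[h_\alpha(Y)^2\mid X=x']\Big)=\Theta\,.
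\end{gather*}
By orthonormality, $\E f(x,Y)^2\leq\Theta\,\E\kappa_1(x,X)^2\leq mN^{-1-c}$. This proves (a).

\smallskip
\noindent{\bf Case 3: $R_1\leq R<H_1$.} Take $\lambda=1$. By \eqref{eq-supercritical} we can choose $b$ with $R<b<\Psi(1)+\beta R$. Put $\tau=e^{kb}\chi^{-k}$, so that $\tau\leq mN^{-c}$, and let $f=f_1\mathbf1\{|f_1|\leq\tau\}$.

Fix $x$, and regard all functions as functions of $y$. Without the restriction to $\mathcal T$, the sum defining $f_1$ would be $f_0=\chi^{-k}\varphi(x,\cdot)$. By Lemma~\ref{lem-flat}, $\|f_1\|^2\leq\chi^{-k}$ and $\|f_0-f_1\|^2\leq\chi^{-k}N^{-c}$. Under the probability measure $\chi^{-k}\varphi(x,y)^2Q^{\otimes k}(y)$, the variable $\log\varphi(x,y)$ is a sum of $k$ independent bounded terms of mean $R_1<b$. Hence $\|f_0\mathbf1\{f_0>\tau/2\}\|^2\leq\chi^{-k}N^{-c}$. Since $|f-f_1|\leq2|f_1-f_0|+2f_0\mathbf1\{f_0>\tau/2\}$, we conclude that $\|f-f_1\|\leq\chi^{-k/2}N^{-c}$.

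Every function $h$ satisfies $\E[|h(Y)|\mid X=x']\leq\|\varphi(x',\cdot)\|\,\|h\|=\chi^{k/2}\|h\|$. Taking $h=f-f_1$ gives $|\kappa-\kappa_1|\leq N^{-c}$. In addition,
\[
\E|\kappa(x,X)-\kappa_1(x,X)|\leq\E|f(x,Y)-f_1(x,Y)|\leq\|f_1\|^2/\tau\leq e^{-kb}\leq N^{-1-c}\,.
\]
Together with \eqref{eq-kappa1}, this proves (b) and (c). Taking $h=f$ gives $\E[f(x,Y)^2\mid X=x']\leq\tau\chi^{k/2}\|f\|\leq\tau$. Finally, $|f|\leq\tau$ and $\E f(x,Y)^2\leq\chi^{-k}=\tau e^{-kb}$, which proves (a).
\end{proof}

\section{Minor modifications for the box}\label{sec:box}

In \cite{MR19,DL23} the labels sit on $\Lambda_n$, and only the boxes inside $\Lambda_n$ are observed. Equivalently, we keep only the reads at positions in $V=\{0,\dots,n-r\}^d\subset\T$. Theorems~\ref{thm-general} and~\ref{thm-exact} hold in this model too, and the positive parts need no translation. There is one change. In Theorem~\ref{thm-exact}(i), exact recovery refers to the vertices at distance at least $r^2$ from the boundary. Some such restriction is necessary, since a corner vertex is read only $m$ times.

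Cropping discards a few positions near the boundary, so in this section we state the results under assumption \eqref{eq-rate}. Then $|V|\sim N$. The proofs in Section~\ref{sec:lower} and the proof of Proposition~\ref{prop-deck} apply with sums over $V$ in place of sums over $\T$. Theorem~\ref{thm-exact}(ii) is completed by \cite[Theorem 1.1]{DL23}, which states that for $d\geq2$ and $R<\log q$ a uniform labeling of $\Lambda_n$ is recovered w.h.p.\ from its noiseless windows in polynomial time.

It remains to stop Step 2 from crossing the boundary. We define defects in the full torus model, so that Lemma~\ref{lem-defects} still holds. Call $v$ \emph{valid} if $v+U\subset V$. The valid positions form a rectangle, and Lemma~\ref{lem-test} holds at each of them. If a guess with at most $2\eta k$ errors is accepted at an invalid position, then its segment contains a false pair.

Let $\ell=3Jr$. Before passing guesses on from a position $v$, we perform a trial run. For all perpendicular signed unit vectors $e,e'$, we propagate the guess along $v+je'$, $0\leq j\leq\ell$, and test the resulting guesses at $v+je'$ and $v+je'+e$. We call $v$ \emph{safe} if all these tests accept, and we pass guesses on only from safe positions.

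Suppose that $v$ is valid and safe, but $v+e$ is invalid. Choose $e'$ so that all $v+je'$ are valid. Then all $v+je'+e$ are invalid, and their guesses have $o(k)$ errors and are accepted. Taking $j=0,3r,\dots,3Jr$ gives $J+1$ defects at mutual distance at least $r$, contrary to Lemma~\ref{lem-defects}(c). So Step 2 never leaves the valid positions, and all its guesses have $o(k)$ errors.

Let $V'$ be the rectangle of positions whose ball of radius $\ell$ is valid. Build the holes of Lemma~\ref{lem-holes} with $K=6J$. A valid position outside the holes that receives a guess is safe if and only if it lies in $V'$. Indeed, if it is not in $V'$, its trial run reaches an invalid open position with an accurate guess, and that guess is rejected. In Step 1 the chosen candidate w.h.p.\ also avoids the $N^{1-c}$ reads within distance $r^2$ of the boundary, so the seed lies in $V'$. No hole meets two opposite faces of $V'$, so the part of $V'$ outside the holes is connected, and Step 2 reaches all of it.

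Each position is a defect with probability at most $N^{-c}$. So w.h.p., in each coordinate direction, all but a fraction $o(1)$ of the full lattice lines across $V'$ have no defect within distance $r^2$ of their first point. On each such line, the first safe position lies on the face of $V'$. A majority vote over these lines locates the faces and gives absolute coordinates. Finally, we run Step 3 only on vertices at distance at least $r^2/4$ from the boundary. Since holes have diameter $O(r)$, every vertex at distance at least $r^2/2$ receives a label. The last pass is then correct at every vertex at distance at least $r^2$.

\end{document}
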